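\documentclass[10pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cn}[1]{\left\Vert #1\right\Vert_{1}}
\newcommand{\wn}[1]{\Vert #1\Vert_{\beta}}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Horseshoes for the Lang--Kobayashi equations]{Existence of chaotic solutions for the Lang--Kobayashi equations of a laser with delayed optical feedback}
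\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Lang--Kobayashi equations, the standard delay differential equation model of a semiconductor laser with optical feedback.
Chaotic solutions of these equations have been computed for decades but, to our knowledge, their existence has not been proved.
We show that for every linewidth enhancement factor, every pump above threshold and every sufficiently large ratio $T$ of carrier to photon lifetime, there is an open set of feedback parameters for which the equations have a hyperbolic horseshoe.
The feedback rate can be smaller than $\exp(-cT^{1/3})$ for any given $c$.
We also obtain horseshoes for feedback on the scale of the relaxation oscillations and, when the linewidth enhancement factor is at least $4$, for every value of the feedback phase.
The proofs concern solutions made of short pulses.
Along such solutions the delayed term, regarded as a measure, concentrates at one point, and the return map converges in $C^1$ to an explicit map of rank one.
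No computer assistance is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Background and motivation}

A semiconductor laser can behave erratically when a small part of its light is reflected back into it.
This is one of the most studied experimental sources of chaos, and it is used in optical communication and random number generation; see the reviews \cite{SciamannaShore,Soriano}.
The standard model was introduced by Lang and Kobayashi \cite{LangKobayashi} in 1980.
In the usual dimensionless form \cite{Alsing} it is the system of delay differential equations (DDEs)
\begin{equation}\label{eq:LK}
\begin{aligned}
\dot E(t)&=(1+i\alpha)N(t)E(t)+\kappa e^{-i\phi}E(t-\tau),\\
T\dot N(t)&=P-N(t)-(1+2N(t))|E(t)|^2.
\end{aligned}
\end{equation}
Here $E$ is the complex electric field and $N$ is the real excess carrier density.
The laser is described by the linewidth enhancement factor $\alpha\in\R$, the pump above threshold $P>0$, and the ratio $T>0$ of carrier to photon lifetime.
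In practice $T$ is of order $10^3$ and $\alpha$ is commonly between $2$ and $6$.
The feedback is described by its rate $\kappa>0$, phase $\phi\in\R/2\pi\Z$ and delay $\tau>0$.

The evidence that \eqref{eq:LK} is chaotic has been numerical (see, e.g., \cite{Mork,Sano}).
In this paper we prove that it is, for all $\alpha$ and $P$, all large $T$, and suitable open sets of feedback parameters.

We first say what is meant by chaos.
The state of a solution at time $t$ is the pair $(E_t,N(t))\in C([-\tau,0],\CC)\times\R$, where $E_t(s)=E(t+s)$.
The equations are invariant under the rotations $E\mapsto e^{i\vartheta}E$.
Given $E_*,N_*>0$, the associated \textbf{section} $\Sigma$ is the set of states $(\psi,N)$ with $|\psi(0)|=E_*$ and $N>N_*$, where states that differ by a rotation are identified.
Prescribing the argument of $\psi(0)$ makes $\Sigma$ an open subset of an affine Banach space.
Let $G$ be the first return map to $\Sigma$.
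We say that \eqref{eq:LK} has a \textbf{horseshoe} if some section contains a compact set $\Lambda$ with the following properties:
\begin{itemize}
\item[1.] $G$ and the return time are defined and continuously differentiable near $\Lambda$, and $G$ maps $\Lambda$ homeomorphically onto itself.
\item[2.] There is a continuous map $\pi$ from $\Lambda$ onto a transitive two-sided subshift of finite type with positive entropy, which carries $G$ to the shift.
\item[3.] Every periodic sequence in the subshift is the image under $\pi$ of a periodic point of $G$ with the same period.
\end{itemize}
The horseshoe is \textbf{hyperbolic} if, in addition, $\pi$ is a homeomorphism and the tangent space at each point of $\Lambda$ splits into a line and a closed hyperplane, with uniformly bounded projections, in such a way that $DG$ preserves the splitting, uniformly expands the lines and uniformly contracts the hyperplanes in some equivalent norm.

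\begin{remark}
Up to rotations, the solutions through a horseshoe form a compact invariant set on which the dynamics is a suspension flow over $G|_\Lambda$.
This flow has positive topological entropy.
Property 3 gives infinitely many distinct modulated waves, that is, solutions for which $(|E|,N)$ is periodic and nonconstant and $E$ is periodic up to a rotation.
\end{remark}

\subsection{Statements of main results}\label{sec:main}

There are three main results, all proved in Section \ref{sec:mainproofs}.
The first gives hyperbolic horseshoes.
The second and third give horseshoes in explicit regions of the parameter space.

\subsubsection{Very weak feedback}

\begin{theorem}\label{thm:1}
Suppose $\alpha\in\R$, $P>0$ and $c>0$.
There exists $T_0=T_0(\alpha,P,c)$ such that for every $T>T_0$ there is a nonempty open set $\mathcal{P}_T$ of parameters $(\kappa,\phi,\tau)$ with the following properties:
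\begin{itemize}
\item[(i)] For all $(\kappa,\phi,\tau)\in\mathcal{P}_T$, system \eqref{eq:LK} has a hyperbolic horseshoe on which the return map is conjugate to the full shift on two symbols.
\item[(ii)] $0<\kappa<\exp(-cT^{1/3})$ throughout $\mathcal{P}_T$.
\item[(iii)] If $\alpha\ne0$, every value of $\phi$ occurs in $\mathcal{P}_T$.
\end{itemize}
\end{theorem}

The delays in $\mathcal{P}_T$ are of order $T^{2/3}$.
For comparison with (ii), the linearized analysis in \cite{HelmsPetermann} places the loss of stability of continuous emission at feedback rates of order $1/T$.

\subsubsection{Feedback on the scale of the relaxation oscillations}

Set
\begin{equation}\label{eq:aB}
a=1+i\alpha,\qquad \omega=\sqrt{P/T},\qquad B_\mu=\frac{\Gamma(a\mu)\,\Gamma(a(1-\mu))}{2\,\Gamma(a)},\quad 0<\mu<1.
\end{equation}
Note that $B_\mu\neq0$.
For large $T$ the laser without feedback has weakly damped relaxation oscillations of frequency close to $\sqrt2\,\omega$.
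We describe the feedback by three new parameters $\beta>0$, $\mu\in(0,1)$ and $\chi\in\R$, by putting
\begin{equation}\label{eq:param}
\tau=\frac{2\mu\sqrt\beta}{\omega},\qquad
\kappa e^{-i\phi}=-\frac{\omega\sqrt\beta}{B_\mu}\exp\bigl(i\chi-2a\mu(1-\mu)\beta\bigr),
\end{equation}
and we define
\begin{equation}\label{eq:delta}
\delta=\frac{2(1+2P)}{3\sqrt{PT}}\,\beta^{3/2}.
\end{equation}
The solutions we construct are trains of pulses with peak intensity close to $P\beta$.
The number $\mu$ is asymptotically the ratio of the delay to the time between pulses, $\chi$ is a shifted feedback phase, and $\delta$ measures the damping from one pulse to the next.

\begin{theorem}\label{thm:2}
Suppose $\alpha\in\R$, $M$ is a compact subset of $(\frac12,1)$ and $\delta_1>0$.
There exist $\chi_1>0$ and $\beta_1>0$, depending only on $\alpha$, $M$ and $\delta_1$, such that system \eqref{eq:LK} with feedback \eqref{eq:param} has a horseshoe whenever $\beta>\beta_1$, $\mu\in M$, $|\chi|\le\chi_1$ and $\delta\le\delta_1$.
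\end{theorem}

\begin{remark}
Fixing $(\beta,\mu,\chi)$ amounts to fixing $(\kappa/\omega,\phi,\omega\tau)$, and then $\delta\to0$ as $T\to\infty$.
Thus a single choice of feedback, measured in units of $\omega$, produces a horseshoe for all large $T$.
If instead $P$ and $T$ are fixed and $\beta$ varies, the theorem covers every delay between $C_1T^{1/2}$ and $C_2T^{2/3}$, where $C_2$ may be prescribed and $C_1$ does not depend on $T$.
\end{remark}

\subsubsection{Feedback with arbitrary phase}

The phase $\phi$ changes by $2\pi$ when the mirror moves by half a wavelength, so it is natural to ask for a result with no condition on it.
In \eqref{eq:param}, varying $\chi$ runs through all values of $\phi$ and leaves $\kappa$ and $\tau$ unchanged.

\begin{theorem}\label{thm:3}
Suppose $M$ is a compact subset of $(0,1)$, $\delta_1>0$, and one of the following holds:
\begin{itemize}
\item[(i)] $|\alpha|\ge4$, $M\subset[0.98,1)$ and $\delta_1\le0.004$.
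\item[(ii)] $|\alpha|$ is sufficiently large, depending on $M$ and $\delta_1$.
\end{itemize}
Then there exists $\beta_2=\beta_2(\alpha,M,\delta_1)$ such that system \eqref{eq:LK} with feedback \eqref{eq:param} has a horseshoe for every $\chi\in\R$ whenever $\beta>\beta_2$, $\mu\in M$ and $\delta\le\delta_1$.
\end{theorem}

\begin{remark}
We do not compute $T_0$, $\beta_1$ or $\beta_2$, so the theorems do not certify any particular numerical parameter set.
A horseshoe need not attract nearby solutions, and we make no claim about strange attractors.
\end{remark}

\subsection{Relation to prior work}\label{sec:related}

Much of the mathematical work on \eqref{eq:LK} concerns its rotating waves, known as external cavity modes, and their stability and bifurcations; see \cite{RottschaferKrauskopf,YanchukWolfrum} and the references there.
Routes to chaos have been studied by simulation and experiment \cite{Mork,Sano,Soriano}.
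We know of no earlier proof of a horseshoe, or of positive entropy, for \eqref{eq:LK} at any parameter value.

For scalar DDEs, chaos has been proved for nonlinearities constructed for that purpose, for example by an der Heiden and Walther \cite{HeidenWalther}, Lani-Wayda \cite{LaniWayda}, and Lani-Wayda and Srzednicki \cite{LaniWaydaSrzednicki}; see the survey \cite{Walther}.
Szczelina and Zgliczy\'nski \cite{SzczelinaZgliczynski} gave a computer-assisted proof of symbolic dynamics for a delayed perturbation of the R\"ossler system, and H\'enot, Lessard and Mireles James \cite{Henot} developed a numerical method for transverse homoclinic orbits of DDEs.
In our setting the nonlinearity is prescribed by the physics.
Also, without feedback the equations for $(|E|,N)$ are planar, so the chaos is caused by the delayed term.

Our method comes from the work of D.~Lipshutz and R.~J.~Lipshutz \cite{LL} on synchronization of coupled DDEs, which builds on Xie \cite{Xie}.
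They consider a scalar linear DDE whose delayed term has a complex parameter and a sharply peaked coefficient.
They treat this coefficient as a measure, show that it tends to a sum of point masses, and conclude that the monodromy operator converges in norm to an explicit operator of rank one.
The field equation in \eqref{eq:LK} has this form once the gain $\exp(a\int N)$ is divided out.
Two things are different here.
The coefficient is generated by the unknown solution, which is not periodic, and we need the limit of the nonlinear return map together with its derivative.

Two other ingredients have a history.
The undamped laser is a Toda oscillator \cite{OppoPoliti}, and pulse-to-pulse maps have been derived by asymptotic methods for modulated lasers \cite{SchwartzErneux} and for various laser models with delay \cite{GrigorievaKaschenko}.
Our division of time into pulses and dark intervals follows that tradition.
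The passage from covering relations for an interval map to nearby maps in higher dimension follows \cite{MisiurewiczZgliczynski}; see \cite{GierzkiewiczSzczelina} for infinite dimensions.
We include a proof of the version we use.

\subsection{Outline}

In Section \ref{sec:return} we rescale the equations and state the two results on which everything rests.
Theorem \ref{thm:transfer}, proved in Section \ref{sec:transfer}, produces a horseshoe when the return map is close to a suitable interval map.
Theorem \ref{thm:limit} identifies the limit of the return map as $\beta\to\infty$.
Its proof occupies Section \ref{sec:pulse}, which treats a pulse, and Section \ref{sec:limit}, which treats the dark interval during which the echo of the pulse arrives.
Section \ref{sec:covering} analyzes the limiting map.
The main results are deduced in Section \ref{sec:mainproofs}, and Section \ref{sec:example} works out an example in which the limit is a tent map.

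\subsection{Notation}

For $x>0$ we write $x^a=e^{a\ln x}$, so that $|x^a|=x$.
A dot denotes a time derivative, and $D$ denotes the real Fr\'echet derivative with respect to the initial state.
The number $\alpha$ is fixed from now on, except in part (iv) of Proposition \ref{prop:cover}.

\section{The return map}\label{sec:return}

\subsection{Background and definitions}\label{sec:defs}

Let the feedback be given by \eqref{eq:param}.
Substitute
$$E(t)=\sqrt{P\beta}\,A(\omega\sqrt\beta\,t),\qquad N(t)=\omega\sqrt\beta\,n(\omega\sqrt\beta\,t),$$
and denote the new time again by $t$.
System \eqref{eq:LK} becomes
\begin{equation}\label{eq:scaled}
\begin{aligned}
\dot A&=anA+kA(t-\theta),\\
\dot n&=\beta^{-1}-|A|^2-\beta^{-1}n\bigl(\gamma_1\beta^{-1}+\gamma_2|A|^2\bigr),
\end{aligned}
\end{equation}
where
\begin{equation}\label{eq:k}
\theta=2\mu\beta,\qquad k=-B_\mu^{-1}e^{i\chi-2a\mu(1-\mu)\beta},\qquad
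\gamma_1=\frac{3\delta}{2(1+2P)},\qquad\gamma_2=\frac{3P\delta}{1+2P}.
\end{equation}
In particular $\gamma_1,\gamma_2>0$ and $\frac23(\gamma_1+\gamma_2)=\delta$.

We record two basic properties.
First, $\dot N<0$ when $N>P$ and $\dot N>0$ when $N<-\frac12$.
Hence $n$ is bounded along each solution, and $A$ solves a linear DDE with bounded coefficients.
Solutions therefore exist for all later times.
For fixed parameters, the quantities $A,n,DA,Dn$ and their time derivatives after the initial time are bounded on bounded sets of initial states and bounded time intervals.
The state is a continuously differentiable function of the initial state and the elapsed time once the latter exceeds $\theta$ (see \cite[Chapter VII]{Diekmann}).

Second, the time-$t$ maps are injective.
It suffices to see this for $0<t\le\theta$.
The state at time $t$ contains $A$ on $[t-\theta,t]$ and $n(t)$.
The second equation in \eqref{eq:scaled} is linear in $n$ and determines $n$ on $[0,t]$.
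Since $k\ne0$, the first equation then determines $A$ on $[-\theta,t-\theta]$.

We now choose a section and coordinates on it.
Assume $\beta>e^2$ and set
$$L=\ln\beta,\qquad \ell=\sech L=\frac{2e^{-L}}{1+\beta^{-2}}.$$
Let $\Sigma$ consist of the states $(\psi,n)\in C([-\theta,0],\CC)\times\R$ with $|\psi(0)|=\ell$ and $n>\frac12$, modulo rotations.
We always use the representative with $\psi(0)=\ell^a$.
In place of $n$ we use the coordinate $u$ defined by
\begin{equation}\label{eq:u}
n=1+\frac{h-L}{\beta},\qquad h=h_1+\tfrac23\gamma_2,\qquad h_1=\frac{u}{2\mu}+\gamma_1\bigl(\mu-\tfrac23\mu^2\bigr).
\end{equation}
Let $q$ be the $2\beta$-periodic function with
\begin{equation}\label{eq:q}
q(t)=-|t|+\frac{t^2}{2\beta},\qquad |t|\le2\beta.
\end{equation}
It is even, nonpositive and $1$-Lipschitz, and $e^{q}$ is the approximate envelope of a pulse train.
We equip $C([-\theta,0],\CC)$ with the norm
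$$\wn{\psi}=\frac1L\max_{-\theta\le s\le0}|\psi(s)|e^{-q(s-L)},$$
and let
$$\D=\{\psi\in C([-\theta,0],\CC):\psi(0)=\ell^a,\ \wn\psi\le1\}.$$
This set is closed and convex, and it is nonempty because $\ell e^{-q(-L)}\le2<L$.
A tangent vector to $\Sigma$ is a pair $(\hat u,\hat\psi)$ with $\hat\psi(0)=0$, and its norm is $\max(|\hat u|,\wn{\hat\psi})$.

Let $J$ be a finite union of compact intervals.
We write the first return map in the coordinates $(u,\psi)$ as $G=(G_1,G_2)$.
We call $G$ \textbf{regular} on $J\times\D$ if this set lies in $\Sigma$, if $G$ and the return time are defined and continuously differentiable there, and if the return time is bounded and exceeds $\theta$.
For a continuously differentiable function $f$ of $(u,\psi)$ we put
$$\cn f=\sup_{J\times\D}|f|+\sup_{J\times\D}\Vert Df\Vert,$$
with $\wn\cdot$ in place of $|\cdot|$ when $f$ takes values in $C([-\theta,0],\CC)$.

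\subsection{Relation to horseshoes}

Let $g$ be a continuously differentiable real function on an open subset of $\R$.
A compact interval $[x,y]$ in its domain \textbf{covers} an interval $J'$ if $J'$ lies in the open interval with endpoints $g(x)$ and $g(y)$.
A \textbf{covering family} for $g$ consists of finitely many disjoint compact intervals $J_\sigma$ in the domain of $g$, together with a directed graph on the labels $\sigma$, such that:
\begin{itemize}
\item[1.] $J_\sigma$ covers $J_{\sigma'}$ for every arrow $\sigma\to\sigma'$.
\item[2.] The graph is strongly connected, and some label has at least two outgoing arrows.
\end{itemize}
The two-sided paths in the graph form a transitive subshift of finite type with positive entropy and dense periodic points.
The family is \textbf{expanding} if $|g'|>4$ on $J=\bigcup_\sigma J_\sigma$.

\begin{theorem}\label{thm:transfer}
Suppose $g$ has a covering family with union $J$.
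There exists $\ve>0$, depending only on $g$ and the family, with the following property.
If, for some values of the parameters, $G$ is regular on $J\times\D$ and $\cn{G_1-g}+\cn{G_2}\le\ve$, then \eqref{eq:LK} has a horseshoe whose subshift is that of the family.
If the family is expanding, the horseshoe is hyperbolic.
\end{theorem}

\subsection{Asymptotic characterization}

For $(\mu,\chi,\delta)$ in $\Pi=(0,1)\times\R\times[0,\infty)$ define
\begin{equation}\label{eq:g}
g_{\mu,\chi,\delta}(u)=u-2\mu\Bigl(\delta+\ln\bigl|1-e^{au+i\chi}\bigr|\Bigr).
\end{equation}
Its domain is $\R\setminus\{0\}$ if $\chi\in2\pi\Z$, and $\R$ otherwise.

\begin{theorem}\label{thm:limit}
Let $\Omega\subset\Pi$ be compact, and let $J$ be a finite union of compact intervals contained in the domain of $g_{\mu,\chi,\delta}$ for all $(\mu,\chi,\delta)\in\Omega$.
There are constants $\beta_0$ and $C$, depending only on $\alpha$, $\Omega$ and $J$, such that if $\beta>\beta_0$ and $(\mu,\chi,\delta)\in\Omega$ then $G$ is regular on $J\times\D$ and
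$$\cn{G_1-g_{\mu,\chi,\delta}}+\cn{G_2}\le\frac{C}{\ln\beta}.$$
\end{theorem}

Thus $DG$ is close in norm to the operator $(\hat u,\hat\psi)\mapsto(g_{\mu,\chi,\delta}'(u)\hat u,0)$, which has rank at most one.
System \eqref{eq:LK} always has $\delta>0$.
We allow $\delta=0$ in $\Pi$ so that the estimates are uniform as $\delta\downarrow0$.

Let $\HH$ be the set of $(\mu,\chi,\delta)\in\Pi$ for which $g_{\mu,\chi,\delta}$ has a covering family.
Let $\HH^*\subset\HH$ be the set for which it has an expanding covering family with two intervals and all four arrows.
Both sets are defined by strict inequalities, so they are open in $\Pi$.

\begin{cor}\label{cor:H}
Let $\Omega$ be a compact subset of $\HH$.
If $\beta$ is sufficiently large, depending only on $\alpha$ and $\Omega$, and $(\mu,\chi,\delta)\in\Omega$, then \eqref{eq:LK} has a horseshoe.
If $\Omega\subset\HH^*$, the horseshoe can be taken hyperbolic and conjugate to the full shift on two symbols.
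\end{cor}

\begin{proof}
Fix a point of $\Omega$, its map $g$, and a covering family of the relevant kind.
Let $\ve$ be as in Theorem \ref{thm:transfer}.
On a small compact neighborhood of the point in $\Pi$, the maps $g_{\mu,\chi,\delta}$ are defined on $J$ and lie within $\ve/2$ of $g$ in $C^1(J)$.
By Theorem \ref{thm:limit}, the hypotheses of Theorem \ref{thm:transfer} hold on this neighborhood for all large $\beta$.
Finitely many such neighborhoods cover $\Omega$.
\end{proof}

The following description of $\HH$ and $\HH^*$ is proved in Section \ref{sec:covering}.

\begin{prop}\label{prop:cover}
The following hold:
\begin{itemize}
\item[(i)] $(\frac12,0,\delta)\in\HH^*$ for all sufficiently large $\delta$.
\item[(ii)] $(\frac12,1)\times\{0\}\times[0,\infty)\subset\HH$.
\item[(iii)] If $|\alpha|\ge4$ then $[0.98,1)\times\R\times[0,0.004]\subset\HH$.
\item[(iv)] If $M\subset(0,1)$ is compact and $\delta_1>0$, then $M\times\R\times[0,\delta_1]\subset\HH$ for all sufficiently large $|\alpha|$.
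\end{itemize}
\end{prop}

\section{Proof of Theorem \ref{thm:transfer}}\label{sec:transfer}

Choose $\ve\le\frac14$ smaller than the distance from $J_{\sigma'}$ to the values of $g$ at the endpoints of $J_\sigma$, for every arrow $\sigma\to\sigma'$.
Then $G_2$ maps $J\times\D$ into $\D$.
The return time is bounded and exceeds $\theta$, so the functions in $G_2(J\times\D)$ have uniformly bounded derivatives.
By the Arzel\`a--Ascoli theorem, the closure $\mathcal{K}$ of $G_2(J\times\D)$ is compact.

The map $G$ is injective on $J\times\D$.
Indeed, suppose $G(x)=G(x')$, with return times $t\le t'$.
Since time-$t$ maps are injective and commute with rotations, the solution from $x'$ passes through a rotation of $x$ at time $t'-t$.
As $t'$ is a first return time, $t'=t$ and so $x=x'$.

\smallskip
\textbf{Periodic orbits.}
Let $(\sigma_j)_{j\in\Z/m\Z}$ be a closed path in the graph.
Let $e_j=1$ if $g$ is larger at the right endpoint of $J_{\sigma_j}$ than at the left one, and $e_j=-1$ otherwise.
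Let $\mathrm{pr}_j:\R\to J_{\sigma_j}$ be the nearest point projection.
Define a map $(u_j,\psi_j)_j\mapsto(\tilde u_j,\tilde\psi_j)_j$ of the closed convex set $\prod_j(J_{\sigma_j}\times\D)$ into itself by
$$\tilde u_j=\mathrm{pr}_j\bigl(u_j-e_j(G_1(u_j,\psi_j)-u_{j+1})\bigr),\qquad\tilde\psi_j=G_2(u_{j-1},\psi_{j-1}).$$
It is continuous with relatively compact image, so it has a fixed point by Schauder's theorem.
By the choice of $\ve$, the number $e_j(G_1(u_j,\psi_j)-u_{j+1})$ is positive if $u_j$ is the right endpoint of $J_{\sigma_j}$ and negative if $u_j$ is the left endpoint.
Hence at a fixed point every $u_j$ is an interior point, and then $G_1(u_j,\psi_j)=u_{j+1}$.
We have found an orbit of period $m$ with itinerary $(\sigma_j)$.

\smallskip
\textbf{The invariant set.}
Let $\mathcal{O}$ be the set of two-sided orbits $(x_j)_{j\in\Z}$ of $G$ in $J\times\D$ whose itineraries are paths in the graph.
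It is a closed subset of $(J\times\mathcal{K})^\Z$, hence compact.
Since $G$ is injective, $(x_j)\mapsto x_0$ is a homeomorphism of $\mathcal{O}$ onto a compact set $\Lambda$, and $G$ is a homeomorphism of $\Lambda$.
By the choice of $\ve$, the set $\Lambda$ lies in the interior of $J\times\D$ in $\Sigma$.
The itinerary map $\pi$ is continuous because the intervals are disjoint.
Its image is compact and contains all periodic paths, so it is the whole subshift.
Thus $\Lambda$ is a horseshoe.

\smallskip
\textbf{Hyperbolicity.}
Suppose the family is expanding.
Then $|\partial_uG_1|\ge3$, and the other three blocks of $DG$ have norm at most $\frac14$.
Take two orbits with the same itinerary, and let $U$ and $V$ be the suprema over $j$ of the distances between their $u$-components and their $\psi$-components.
The mean value theorem on the convex sets $J_\sigma\times\D$ gives $3U\le U+\frac14V$ and $V\le\frac14(U+V)$.
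Hence $U=V=0$, and $\pi$ is a homeomorphism.

Along an orbit in $\Lambda$ write $DG(x_j)(\hat u,\hat\psi)=(\lambda_j\hat u+b_j\hat\psi,\ c_j\hat u+d_j\hat\psi)$.
Consider the equations
$$v_{j+1}=\frac{c_j+d_jv_j}{\lambda_j+b_jv_j},\qquad f_j=\frac{f_{j+1}d_j-b_j}{\lambda_j-f_{j+1}c_j},\qquad j\in\Z,$$
for vectors $v_j$ and real linear functionals $f_j$.
On sequences of norm at most $1$, the right hand sides have norm at most $\frac2{11}$ and Lipschitz constant less than $\frac12$.
So each equation has a unique solution among such sequences.
The lines spanned by $(1,v_j)$ and the hyperplanes $\{\hat u=f_j\hat\psi\}$ are then invariant and uniformly transverse.
Vectors in the lines are expanded by the factor $|\lambda_j+b_jv_j|\ge\frac{11}4$, and the restriction of $DG$ to each hyperplane has norm at most $\frac12$.
\qed

\section{Convergence of normalized pulses}\label{sec:pulse}

\textbf{The following conventions apply in this section and the next.}
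The sets $\Omega$ and $J$ are as in Theorem \ref{thm:limit}, $(\mu,\chi,\delta)\in\Omega$, and $\beta$ is sufficiently large.
The threshold for $\beta$ and all constants $C$ depend only on $\alpha$, $\Omega$ and $J$.
We write $f=O(\epsilon)$ to mean $\cn f\le C\epsilon$, so every such estimate includes the derivative with respect to the initial state.
For scalar functions the norm $\cn\cdot$ is submultiplicative and invariant under complex conjugation.
In particular $\cn{e^f}\le e^{\cn f}$ and $\cn{e^f-1}\le\cn fe^{\cn f}$.

We start the solution of \eqref{eq:scaled} from $(u,\psi)\in J\times\D$ at time $-L$.
For each $t$, we regard $A(t)$ and $n(t)$ as functions of $(u,\psi)$.
By the bounds in Section \ref{sec:defs}, they are continuous in $t\ge-L$ with respect to $\cn\cdot$.
By the definition of $\D$,
\begin{equation}\label{eq:history}
\cn{A(t)}\le2Le^{q(t)},\qquad -L-\theta\le t\le-L.
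\end{equation}
Let $\eta\in(0,1]$ be the minimum of $2\min(\mu,1-\mu)$ over $\Omega$.
Then $h,h_1=O(1)$ and $|k|\le Ce^{-\eta\beta/2}$.

The next lemma says that the pulse has a universal shape.
To leading order, the initial state affects only a correction of size $1/\beta$ to the carrier density.

\begin{lem}\label{lem:pulse}
Uniformly for $|t|\le L$,
\begin{equation}\label{eq:pulse}
A(t)=(\sech t)^a\bigl(1+O(L^2/\beta)\bigr),\qquad n(t)=-\tanh t+O(L^2/\beta).
\end{equation}
Furthermore,
\begin{equation}\label{eq:nL}
n(L)=-1+\frac{L-h_1}{\beta}+O(L^4/\beta^2).
\end{equation}
\end{lem}

\begin{proof}
Write $A=(\sech t)^a(1+y)$ and $n=-\tanh t+z$.
Then $y(-L)=0$, $z(-L)=O(L/\beta)$, and
\begin{align*}
\dot y&=az+\bigl\{azy+k(\cosh t)^aA(t-\theta)\bigr\},\\
\dot z&=-2\sech^2t\,\Re y+\bigl\{\beta^{-1}-|y|^2\sech^2t-\beta^{-1}n(\gamma_1\beta^{-1}+\gamma_2|A|^2)\bigr\}.
\end{align*}
Consider the linear system obtained by deleting the terms in braces.
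Along its solutions $\Im y-\alpha\Re y$ is constant, and $\xi=\Re y$ satisfies $\dot\xi=z$ and $\ddot\xi=-2\xi\sech^2t$.
The last equation has the solutions $\tanh t$ and $t\tanh t-1$, whose Wronskian is $1$.
The first and its derivative are bounded by $1$, and the second and its derivative are bounded by $CL$ on $[-L,L]$.
So the transition matrices of the linear system on $[-L,L]$ have norm at most $CL$.

Let $\rho(t)$ be the maximum of $\cn y+\cn z$ over $[-L,t]$.
For $|t|\le L$ we have $t-\theta\le-L$.
By \eqref{eq:history} and the bound on $k$, the delayed term is therefore $O(1/\beta)$.
As long as $\rho(t)\le1$, variation of constants gives
$$\rho(t)\le CL^2\bigl(\beta^{-1}+\rho(t)^2\bigr).$$
Since $\rho$ is continuous, $\rho(-L)\le CL/\beta$ and $L^4/\beta\to0$, it follows that $\rho(L)\le2CL^2/\beta$.
This proves \eqref{eq:pulse}.

For \eqref{eq:nL} we use the identity
$$\frac\beta2\frac{d}{dt}\bigl(n^2+|A|^2\bigr)=n-n^2\bigl(\gamma_1\beta^{-1}+\gamma_2|A|^2\bigr)+\beta\Re\bigl(k\bar A(t)A(t-\theta)\bigr),$$
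which follows from \eqref{eq:scaled}.
Integrate over $[-L,L]$ and insert \eqref{eq:pulse}.
The function $\tanh$ is odd, $\int_{-L}^L\tanh^2t\sech^2t\,dt=\frac23\tanh^3L$, and $|A(\pm L)|^2=O(\beta^{-2})$.
Hence
$$\tfrac\beta2\bigl(n(L)^2-1\bigr)=\tfrac\beta2\bigl(n(-L)^2-1\bigr)-\tfrac23\gamma_2+O(L^3/\beta)=h_1-L+O(L^3/\beta),$$
where the second equality uses \eqref{eq:u}.
Since $n(L)+1=O(L^2/\beta)$, the left hand side equals $-\beta(n(L)+1)+O(L^4/\beta)$.
This gives \eqref{eq:nL}.
\end{proof}

\section{Limit of the return map}\label{sec:limit}

Define
\begin{equation}\label{eq:r}
r(x)=-h_1x+\gamma_1\Bigl(\frac{x^2}2-\frac{x^3}6\Bigr),\qquad p(t)=q(t)+r(t/\beta),\quad 0\le t\le2\beta.
\end{equation}
The functions $r,r',r''$ are $O(1)$ on $[0,2]$, and by \eqref{eq:u},
\begin{equation}\label{eq:rvalues}
r(2\mu)=-u,\qquad r(2)=-2h_1+\tfrac23\gamma_1,\qquad r'(2)=-h_1.
\end{equation}
Set
\begin{equation}\label{eq:sdiamond}
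Y_\diamond=1-e^{au+i\chi},\qquad s_\diamond=-r(2)-\ln|Y_\diamond|.
\end{equation}
By the hypothesis on $J$, $|Y_\diamond|$ is bounded away from zero, so $s_\diamond=O(1)$.
Fix a constant $S$, depending only on $\alpha$, $\Omega$ and $J$, with $|s_\diamond|\le S-1$.
The dark interval is
$$I=[L,\ 2\beta-L+S].$$
On $I$ we define $Y$ and $w$ by
\begin{equation}\label{eq:Yw}
A(t)=2^ae^{ap(t)}Y(t),\qquad n(t)=\dot p(t)+\frac{w(t)}\beta=-1+\frac{t+r'(t/\beta)+w(t)}{\beta}.
\end{equation}
Since $r''(x)=\gamma_1(1-x)$, system \eqref{eq:scaled} takes the form
\begin{align}
\dot Y&=a\beta^{-1}wY+F(t),\qquad F(t)=2^{-a}ke^{-ap(t)}A(t-\theta),\label{eq:Y}\\
\dot w&=-(\beta+\gamma_2n)|A|^2-\gamma_1\beta^{-2}\bigl(r'(t/\beta)+w\bigr).\label{eq:w}
\end{align}
We have $p(L)=-L+O(L^2/\beta)$ and $r'(L/\beta)=-h_1+O(L/\beta)$, so Lemma \ref{lem:pulse} gives
\begin{equation}\label{eq:Ywinit}
Y(L)=1+O(L^2/\beta),\qquad w(L)=O(L^4/\beta).
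\end{equation}

\subsection{Concentration of the measure in the field equation}

The measure $F(t)\,dt$ is the counterpart of the one studied in \cite[Section 5.1]{LL}.
Its limiting profile near $t=\theta$ is a multiple of
$$K(s)=B_\mu^{-1}e^{a(1-2\mu)s}(2\cosh s)^{-a},\qquad s\in\R.$$

\begin{lem}\label{lem:measure}
The following hold:
\begin{itemize}
\item[(i)] $|k|e^{q(t-\theta)-q(t)}\le Ce^{-\eta|t-\theta|}$ for $0\le t\le2\beta$.
\item[(ii)] $|K(s)|\le Ce^{-\eta|s|}$ and $\int_\R K(s)\,ds=1$.
\item[(iii)] $F(\theta+s)=-e^{au+i\chi}K(s)\bigl(1+O(L^2/\beta)\bigr)$ uniformly for $|s|\le L$.
\end{itemize}
\end{lem}

\begin{proof}
Since $q(\theta)=-2\mu(1-\mu)\beta$, we have $k=-B_\mu^{-1}e^{i\chi+aq(\theta)}$.
By \eqref{eq:q},
$$q(\theta)+q(t-\theta)-q(t)=\begin{cases}-2(1-\mu)(\theta-t),&0\le t\le\theta,\\-2\mu(t-\theta),&\theta\le t\le2\beta,\end{cases}$$
which proves (i).
The bound in (ii) follows from $2\cosh s\ge e^{|s|}$.
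The substitution $x=e^{2s}$ and Euler's beta integral give
$$\int_\R e^{a(1-2\mu)s}(2\cosh s)^{-a}ds=\frac12\int_0^\infty\frac{x^{a(1-\mu)-1}}{(1+x)^a}\,dx=B_\mu,$$
because $a\mu$ and $a(1-\mu)$ have positive real parts.
Finally, for $|s|\le L$, equations \eqref{eq:q} and \eqref{eq:rvalues} give
$$p(\theta+s)=q(\theta)-(1-2\mu)s-u+O(L^2/\beta).$$
Inserting this and \eqref{eq:pulse} into the definition of $F$ proves (iii).
\end{proof}

\subsection{Convergence of the field between pulses}

Put $\epsilon_\beta=L^5\beta^{-\eta}$.

\begin{prop}\label{prop:dark}
Uniformly on $I$ we have $w=O(\epsilon_\beta)$, $Y=O(1)$ and $F=O(1)$.
Furthermore,
$$Y(t)=Y_\diamond+O(\epsilon_\beta)\qquad\text{for all }t\in I\text{ with }t\ge\theta+L.$$
\end{prop}

\begin{proof}
Let $[L,t']$ be the largest subinterval of $I$ starting at $L$ on which $\cn Y\le L$ and $\cn w\le1$.
By \eqref{eq:Ywinit}, $t'>L$.
From \eqref{eq:history}, \eqref{eq:pulse} and \eqref{eq:Yw},
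\begin{equation}\label{eq:envelope}
\cn{A(t)}\le CLe^{q(t)},\qquad -L-\theta\le t\le t'.
\end{equation}

We first estimate $w$.
Let $L'=L-S$.
For $L'\le t\le\beta$,
$$q(t)-q(L')=-(t-L')\Bigl(1-\frac{t+L'}{2\beta}\Bigr)\le-\frac{t-L'}3.$$
As $q$ is symmetric about $\beta$ and $e^{q(L')}\le C/\beta$, we get $\int_Ie^{2q}dt\le C\beta^{-2}$.
On $[L,t']$ we have $n=O(1)$.
By \eqref{eq:envelope}, the right hand side of \eqref{eq:w} thus has integral $O(L^2/\beta)$ over any subinterval of $[L,t']$.
With \eqref{eq:Ywinit} this yields $w=O(L^4/\beta)$ on $[L,t']$.

Next we estimate $Y$.
By \eqref{eq:envelope} and Lemma \ref{lem:measure}(i), $\cn{F(t)}\le CLe^{-\eta|t-\theta|}$ on $[L,t']$.
So on the part of $[L,t']$ where $|t-\theta|>L$, both the supremum and the integral of $\cn F$ are at most $CL\beta^{-\eta}$.
Where $|t-\theta|\le L$, parts (ii) and (iii) of Lemma \ref{lem:measure} give the better bound $\cn{F(t)}\le Ce^{-\eta|t-\theta|}$.
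Hence $F=O(1)$ and $\int_L^{t'}\cn F dt\le C$.
The first term on the right of \eqref{eq:Y} is $O(L^5/\beta^2)$, and $I$ has length less than $2\beta$.
Therefore
\begin{equation}\label{eq:Yint}
Y(t)=1+\int_L^tF(s)\,ds+O(L^5/\beta),\qquad L\le t\le t',
\end{equation}
and in particular $Y=O(1)$.

The constants above do not depend on $t'$.
For large $\beta$ the two inequalities defining $t'$ are therefore strict on $[L,t']$, and by continuity $[L,t']=I$.
If $t\ge\theta+L$, the integral in \eqref{eq:Yint} equals $-e^{au+i\chi}+O(\epsilon_\beta)$ by Lemma \ref{lem:measure} and the bound on $F$ for $|t-\theta|>L$.
\end{proof}

\begin{remark}
In the slow time $t/\beta$, the measure $F(t)\,dt$ converges to a point mass of complex weight $-e^{au+i\chi}$ at $2\mu$, and $Y$ converges to a step function that jumps from $1$ to $Y_\diamond$.
The two terms of $Y_\diamond$ represent the light remaining in the laser and the echo of the last pulse.
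When they nearly cancel, the next pulse is late and strong.
\end{remark}

\subsection{Proof of Theorem \ref{thm:limit}}

For $|s|\le S$ let $t_s=2\beta-L+s$, and put
$$R(s)=|A(t_s)|/\ell,\qquad H(s)=\beta\bigl(n(t_s)-1\bigr)+L.$$
We have $t_s\ge\theta+L$ and $p(t_s)=s-L+r(2)+O(L^2/\beta)$.
Since $|Y_\diamond|$ is bounded away from zero, Proposition \ref{prop:dark} and equations \eqref{eq:rvalues}--\eqref{eq:Yw} give
\begin{equation}\label{eq:RH}
R(s)=e^{s-s_\diamond}+O(\epsilon_\beta),\qquad H(s)=s-h_1+O(\epsilon_\beta),
\end{equation}
uniformly in $s$.
By \eqref{eq:envelope}, the delayed term in \eqref{eq:scaled} has modulus at most $CL|k|$ throughout $[-L,t_S]$, and this is exponentially small.
At the times $t_s$ we have $|n-1|\le CL/\beta$ and $|A|\le C/\beta$.
So \eqref{eq:scaled} gives
\begin{equation}\label{eq:RHs}
|\partial_sR-R|+|\partial_sH-1|\le C\epsilon_\beta.
\end{equation}

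\smallskip
\textbf{The return time.}
By \eqref{eq:RH} and \eqref{eq:RHs}, $\partial_sR>0$ on $[-S,S]$, and $R(s)=1$ has a unique solution $s_*$, with $|s_*-s_\diamond|\le C\epsilon_\beta$.
By the implicit function theorem, $s_*$ is continuously differentiable and $Ds_*=-(DR)(s_*)/\partial_sR(s_*)$.
Using \eqref{eq:RH} and \eqref{eq:RHs} once more, we obtain
\begin{equation}\label{eq:sstar}
s_*=s_\diamond+O(\epsilon_\beta).
\end{equation}

We check that $t_*=t_{s_*}$ is the first time after $-L$ at which the solution lies in $\Sigma$.
Note that $\frac14<\tanh\frac12<\frac12$.
By \eqref{eq:pulse} and \eqref{eq:Yw}, the inequality $n>\frac12$ holds at $t_*$, and within $[-L,t_S]$ it can hold only on the intervals $[-L,-\frac12]$ and $[\frac43\beta,t_S]$.
On both intervals $n>\frac14$.
At any of their points where $|A|=\ell$, the derivative of $|A|$ is at least $\ell/4-CL|k|>0$.
So each interval contains at most one such point, and these points are $-L$ and $t_*$.
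The return time is thus $2\beta+s_*$, which exceeds $\theta$.
Hence $G$ is regular on $J\times\D$.

\smallskip
\textbf{The first component.}
By \eqref{eq:u}, the new value of $h$ is $H(s_*)$.
The chain rule and \eqref{eq:RH}--\eqref{eq:sstar} give $H(s_*)=s_\diamond-h_1+O(\epsilon_\beta)$.
By \eqref{eq:rvalues} and \eqref{eq:sdiamond},
$$s_\diamond-h_1=h_1-\tfrac23\gamma_1-\ln|Y_\diamond|=h-\delta-\ln|Y_\diamond|.$$
Since $u-2\mu h$ is a constant, $G_1=u+2\mu(H(s_*)-h)=g_{\mu,\chi,\delta}(u)+O(\epsilon_\beta)$.

\smallskip
\textbf{The second component.}
After the rotation that restores our normalization, the new history is
$$G_2(u,\psi)(s)=\frac{\ell^a}{A(t_*)}\,A(t_*+s),\qquad-\theta\le s\le0.$$
The times $t_*+s$ lie in $I$, because $\mu$ is bounded away from $1$.
On $I$ we have $\dot A=anA+2^ae^{ap}F$, so Proposition \ref{prop:dark} gives $\cn{A(t)}+|\dot A(t)|\le Ce^{q(t)}$.
The function $q$ is $2\beta$-periodic and $1$-Lipschitz, so $q(t_*+s)\le q(s-L)+S$.
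Also $\Vert Dt_*\Vert\le C$ by \eqref{eq:sstar}.
By the chain rule, the function $(u,\psi)\mapsto A(t_*+s)$ and its derivative are bounded by $Ce^{q(s-L)}$.
Taking $s=0$ and using $|A(t_*)|=\ell$ shows that $\ell^a/A(t_*)=O(1)$.
The factor $1/L$ in the definition of $\wn\cdot$ now gives $\cn{G_2}\le C/L$.
Since $\epsilon_\beta\le1/L$ for large $\beta$, the theorem follows.
\qed

\section{Covering families for the limiting map}\label{sec:covering}

In this section we prove Proposition \ref{prop:cover}.
We write $g=g_{\mu,\chi,\delta}$, and at a point outside its domain we give $g$ its limiting value $+\infty$.
Covering is an open condition on the endpoints.
It is therefore enough to find intervals with disjoint interiors, with $g$ finite on those interiors, that satisfy the covering relations.
Shortening them slightly produces a covering family.

\begin{proof}[Proof of Proposition \ref{prop:cover}(i)]
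Here $g(u)=u-\delta-\ln|1-e^{au}|$.
The derivative $g'$ does not depend on $\delta$, and $ug'(u)\to-1$ as $u\to0$.
Fix $b>0$ such that $|g'(u)|>4$ for $0<|u|\le b$.
For all sufficiently large $\delta$ we have $g(\pm b)<-b$.
For each such $\delta$ there is $b'\in(0,b)$ with $g(\pm b')>b$.
Each of the intervals $[-b,-b']$ and $[b',b]$ then covers both.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}(ii)]
Since $\chi=0$, we have $g(u)\to\infty$ as $u\to0$.
The difference $g(u)-u$ is bounded as $u\to-\infty$, and $g(u)-(1-2\mu)u$ is bounded as $u\to\infty$.
As $\mu>\frac12$, it follows that $g(u)\to-\infty$ as $|u|\to\infty$.
We can therefore choose, in this order, a point $u_*>0$ with $g(u_*)=0$, points $u_1<u_2<0$ with $g(u_1)<0$ and $g(u_2)>u_*$, a point $u_4>u_*$ with $g(u_4)<u_1$, and a point $u_3\in(0,u_*)$ with $g(u_3)>u_4$.
The intervals
$$J_1=[u_1,u_2],\qquad J_2=[u_3,u_*],\qquad J_3=[u_*,u_4]$$
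satisfy the covering relations $1\to2$, $2\to2$, $2\to3$ and $3\to1$.
\end{proof}

Replacing $(\alpha,\chi)$ by $(-\alpha,-\chi)$ does not change $g$.
In the remaining two parts we may thus assume $\alpha>0$, and we put $d=\pi/\alpha$.

\begin{proof}[Proof of Proposition \ref{prop:cover}(iii)]
Here $d\le\pi/4<0.7855$.
Choose $u_0$ with $\alpha u_0+\chi\in2\pi\Z$ and $\frac53e^{-2d}<e^{u_0}\le\frac53$.
Set $u_+=u_0+d$ and $u_-=u_0-\min(d/2,\,0.3)$.

Since $\frac53e^{-\pi/2}>\frac13$, we have $|1-e^{u_0}|\le\frac23$.
Using $\ln\frac32>0.405$, we get
$$g(u_0)\ge u_0+1.96\,(0.405-0.004)>u_0+0.7859>u_+.$$
At $u_+$ the modulus in \eqref{eq:g} equals $1+e^{u_0+d}$, which exceeds $1+\frac53e^{-\pi/4}>\frac74$.
Using $\ln\frac74>0.559$, we get
$$g(u_+)<u_0+0.7855-1.96\cdot0.559<u_0-0.3\le u_-.$$

It remains to estimate $g(u_-)$.
If $d/2\le0.3$ then $e^{au_-+i\chi}$ is purely imaginary, so $g(u_-)<u_-<u_0$.
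Otherwise its argument is $-0.3\alpha$, where $1.2\le0.3\alpha<\pi/2$.
Its distance from $1$ is then at least $\sin1.2>0.9$, and
$$g(u_-)<u_0-0.3+2\ln\tfrac{10}9<u_0.$$

The only possible singularity of $g$ in $[u_-,u_+]$ is $u_0$.
Hence $J_1=[u_-,u_0]$ and $J_2=[u_0,u_+]$ satisfy the covering relations $1\to2$, $2\to1$ and $2\to2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}(iv)]
Choose $u_0\in[-d,d]$ with $\alpha u_0+\chi\in2\pi\Z$.
As $\alpha\to\infty$ we have $g(u_0)\to\infty$ and $g(u_0\pm d)\to-2\mu(\delta+\ln2)$, uniformly for $(\mu,\chi,\delta)\in M\times\R\times[0,\delta_1]$.
For large $\alpha$, each of the intervals $[u_0-d,u_0]$ and $[u_0,u_0+d]$ therefore covers both.
\end{proof}

\section{Proofs of main results}\label{sec:mainproofs}

\subsection{Proof of Theorem \ref{thm:1}}

By \eqref{eq:delta},
\begin{equation}\label{eq:betaT}
\beta=b(\delta)T^{1/3},\qquad\text{where}\quad b(\delta)=\Bigl(\frac{3\delta\sqrt P}{2(1+2P)}\Bigr)^{2/3}.
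\end{equation}
By Proposition \ref{prop:cover}(i), there is $\delta_*>0$ with $(\frac12,0,\delta_*)\in\HH^*$ and $b(\delta_*)>2c$.
Let $\Omega\subset\HH^*$ be a compact box with this point in its interior, so small that $2\mu(1-\mu)b(\delta)>c$ on $\Omega$.
Given $T$, let $\mathcal{P}_T$ be the set of parameters $(\kappa,\phi,\tau)$ obtained from the interior of $\Omega$ through \eqref{eq:betaT} and \eqref{eq:param}.

As $T\to\infty$, $\beta\to\infty$ uniformly on $\Omega$.
Part (i) therefore follows from Corollary \ref{cor:H}.
The factor $\omega\sqrt\beta/|B_\mu|$ in \eqref{eq:param} is of order $T^{-1/3}$, so for large $T$,
$$\kappa<e^{-2\mu(1-\mu)\beta}<\exp(-cT^{1/3}).$$
This is part (ii).
When $\mu=\frac12$ and $\chi=0$, we have $\phi=\pi+\arg B_{1/2}+\alpha\beta/2$ modulo $2\pi$.
As $\delta$ varies in the box, $\beta$ ranges over an interval whose length tends to infinity with $T$.
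This gives part (iii).

It remains to show that $\mathcal{P}_T$ is open.
In \eqref{eq:param}, $\tau$ and $\kappa$ do not depend on $\chi$, and $\partial\phi/\partial\chi=-1$.
The Jacobian determinant of $(\beta,\mu)\mapsto(\ln\tau,\ln\kappa)$ is
$$\frac1{2\beta}\Bigl(-2(1-2\mu)\beta-\partial_\mu\ln|B_\mu|\Bigr)-\frac1\mu\Bigl(\frac1{2\beta}-2\mu(1-\mu)\Bigr),$$
which tends to $1$ uniformly on $\Omega$.
For large $T$ the map $(\mu,\chi,\delta)\mapsto(\kappa,\phi,\tau)$ is thus a local diffeomorphism, and $\mathcal{P}_T$ is open.
\qed

\subsection{Proof of Theorem \ref{thm:2}}

By Proposition \ref{prop:cover}(ii), the compact set $M\times\{0\}\times[0,\delta_1]$ lies in $\HH$.
Since $\HH$ is open in $\Pi$, it also contains $\Omega=M\times[-\chi_1,\chi_1]\times[0,\delta_1]$ for some $\chi_1>0$.
Apply Corollary \ref{cor:H} to $\Omega$.
\qed

\subsection{Proof of Theorem \ref{thm:3}}

The feedback \eqref{eq:param} is $2\pi$-periodic in $\chi$.
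By part (iii) or (iv) of Proposition \ref{prop:cover}, the compact set $\Omega=M\times[0,2\pi]\times[0,\delta_1]$ lies in $\HH$.
Apply Corollary \ref{cor:H} to $\Omega$.
\qed

\section{Example}\label{sec:example}

Take $\mu=\frac12$, so that the echo arrives halfway between pulses.
In the variable $x=e^{-u}$ the limiting map \eqref{eq:g} is
$$x\mapsto e^\delta\bigl|x-e^{i\chi}x^{-i\alpha}\bigr|.$$
For $\alpha=0$ and $\chi=0$ this is the inverted tent map $x\mapsto e^\delta|x-1|$.
Suppose $\delta>\ln2$.
Choose $b<1$ with $e^\delta b>1+b$, and then $b'\in(0,b)$ with $e^\delta b'<1-b$.
Each of the intervals $[1-b,1-b']$ and $[1+b',1+b]$ covers both, so $(\frac12,0,\delta)\in\HH$.

Here $B_{1/2}=\pi/2$, and equations \eqref{eq:param} and \eqref{eq:delta} reduce to
$$\tau=\Bigl(\frac{3\delta T^2}{2P(1+2P)}\Bigr)^{1/3},\qquad\phi=\pi,\qquad\kappa=\frac{2P\tau}{\pi T}\exp\Bigl(-\frac{P\tau^2}{2T}\Bigr).$$
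By Corollary \ref{cor:H}, for every $P>0$, every $\delta>\ln2$ and all sufficiently large $T$, system \eqref{eq:LK} with $\alpha=0$ and these parameters has a horseshoe.
In this example the stretching is due to the damping, and the folding is due to destructive interference with the echo.
The coupling of amplitude and phase through $\alpha$ is not needed.

\end{document}
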